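\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\HFred}{\mathit{HF}_{\mathrm{red}}}
\newcommand{\Hred}{H_{\mathrm{red}}}
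\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Correction terms and fixed points of Floer spectra]{Correction terms of branched covers\\ and fixed points of Floer spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the double branched cover of a link $L\subset S^3$ is an L-space, then the $d$-invariant of each of its spin structures is $-\frac14$ times the signature of the corresponding quasi-orientation of $L$. This answers a question of Hanselman, Marengon and Wong. Without the L-space hypothesis, we express the difference between the two quantities as a Lefschetz number on reduced Seiberg--Witten Floer cohomology. The formula extends to cyclic branched covers of null-homologous links in rational homology spheres. It rests on a theorem identifying the fixed set of a finite cyclic action on a Floer homotopy type with the Floer homotopy type of the quotient manifold, which also gives a Smith inequality for branched covers of any prime degree.
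\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The signature of a link has several Floer-theoretic relatives, which reproduce it for simple links and depart from it in general. One of them comes from the correction terms $d$ of Ozsv\'ath and Szab\'o \cite{OS}. Let $L\subset S^3$ be a link with $\det L\neq0$, so that its double branched cover $\Sigma_2(L)$ is a rational homology sphere. Turaev \cite{Turaev} constructed a bijection $\omega\mapsto\s_\omega$ from the quasi-orientations of $L$ (orientations up to overall reversal) to the spin structures on $\Sigma_2(L)$. The identity
\begin{equation}\label{eq:dsig}
d(\Sigma_2(L),\s_\omega)=-\tfrac14\sigma(L,\omega)
\end{equation}
holds for quasi-alternating links \cite{MO,DO,LO}, and fails for the torus knot $T(3,7)$.

Several results point to the L-space condition as the reason for \eqref{eq:dsig}. Lin, Ruberman and Saveliev \cite[Theorem A]{LRS1} proved that when $\Sigma_2(L)$ is an L-space, \eqref{eq:dsig} holds after summing over $\omega$. This settles the case of knots, for which Baraglia and Hekmati \cite{BH} later gave another proof. Hanselman, Marengon and Wong \cite[Theorem 1.1]{HMW} showed that if moreover $L$ is arborescent and has two components, then the two sides of \eqref{eq:dsig} take the same unordered pair of values. They also treated two-component links with a certain symmetry, and asked whether \eqref{eq:dsig} holds for every $\omega$ whenever $\Sigma_2(L)$ is an L-space \cite[Question 1.2]{HMW}. Our first theorem says that it does.

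\begin{theorem}\label{thm:Lspace}
Let $L\subset S^3$ be a link with $\det L\ne0$ and let $\omega$ be a quasi-orientation of $L$. If $\HFhat(\Sigma_2(L),\s_\omega)$ is one-dimensional over some field, then
\[
d(\Sigma_2(L),\s_\omega)=-\tfrac14\sigma(L,\omega).
\]
In particular, if $\Sigma_2(L)$ is an L-space, this holds for every $\omega$.
\end{theorem}

Together with \cite[Theorem 5]{Saveliev}, this gives $d=-\frac14\bar\mu$ for every spin structure on every L-space plumbed along a tree, with the Neumann--Siebenmann invariant $\bar\mu$ normalized as in \cite{HMW}. For links of rational singularities that relation is due to Stipsicz \cite{Stipsicz}.

Over $\F_2$, Theorem \ref{thm:Lspace} can also be reached by adapting the argument of Baraglia and Hekmati; see Remark \ref{rmk:BH}. Our main result removes the L-space hypothesis altogether, by computing the error in \eqref{eq:dsig}. We state it for cyclic covers of any degree. From now on coefficients are rational unless otherwise indicated.

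Let $L$ be an oriented null-homologous link in a rational homology sphere $Y$. Let $\Sigma$ be its $n$-fold cyclic branched cover, with covering transformation $\tau$. Write $\sigma_n(L)$ for the signature of the $n$-fold cyclic cover of $Y\times[0,1]$ branched along a pushed-in Seifert surface. This is the sum of the Tristram--Levine signatures of $L$ at the nontrivial $n$th roots of unity, and $\sigma_2(L)$ is the usual signature \cite{Viro,KT}. A spin$^c$ structure $\ft$ on $Y$ determines a $\tau$-invariant spin$^c$ structure $\s(L,\ft)$ on $\Sigma$, described in Section \ref{sec:lifting}. For $Y=S^3$ and $n=2$ it is $\s_\omega$. Finally, let $\Lef(\tau,\s)$ denote the Lefschetz number of $\tau$ on the reduced Seiberg--Witten Floer cohomology of $(\Sigma,\s)$, as defined in Section \ref{sec:actions}.

\begin{theorem}\label{thm:Lef}
Suppose that $\Sigma$ is a rational homology sphere, and let $\s=\s(L,\ft)$. Then
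\[
\Lef(\tau,\s)-\tfrac12 d(\Sigma,\s)=n\Bigl(\chi\bigl(\HFred(Y,\ft)\bigr)-\tfrac12d(Y,\ft)\Bigr)+\tfrac18\sigma_n(L).
\]
In particular, for every link $L\subset S^3$ with $\det L\neq0$ and every quasi-orientation $\omega$,
\begin{equation}\label{eq:main}
d(\Sigma_2(L),\s_\omega)+\tfrac14\sigma(L,\omega)=2\Lef(\tau,\s_\omega).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:bound}
For every link $L\subset S^3$ with $\det L\ne0$ and every quasi-orientation $\omega$,
\[
\bigl|d(\Sigma_2(L),\s_\omega)+\tfrac14\sigma(L,\omega)\bigr|\le2\dim\HFred(\Sigma_2(L),\s_\omega).
\]
Equality is attained for every number of components and every value of the dimension.
\end{corollary}

The closest earlier results are two formulas of Lin, Ruberman and Saveliev for Lefschetz numbers in monopole Floer homology. The first \cite[Theorem A]{LRS1} has the form of the sum of \eqref{eq:main} over all $\omega$. The second \cite[Theorem A]{LRS2} has the form of Theorem \ref{thm:Lef} for a knot in an integral homology sphere. Neither distinguishes between the spin structures on the cover of a link. Our Lefschetz numbers are defined using Manolescu's Floer homotopy type $\SWF$ \cite{Man}. We do not prove that the isomorphism with monopole Floer homology intertwines the two actions of $\tau$, and none of our statements depends on this.

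Theorem \ref{thm:Lef} is deduced from a statement about homotopy types, which applies to all finite cyclic actions.

\begin{theorem}\label{thm:fixed}
Let $\tau$ be an orientation-preserving diffeomorphism of order $n$ of a rational homology sphere $\Sigma$, and let $Y$ be the manifold $\Sigma/\tau$. Let $\s$ be a $\tau$-invariant spin$^c$ structure and $\tilde\tau$ a lift of $\tau$ to its spinor bundle with $\tilde\tau^n=1$. Then $(\s,\tilde\tau)$ determines a spin$^c$ structure $\ft$ on $Y$ such that
\[
\SWF(\Sigma,\s)^{\tilde\tau}\simeq\SWF(Y,\ft)
\]
$S^1$-equivariantly, up to suspension by copies of $\R$ and $\C$. Every spin$^c$ structure on $Y$ arises in this way.
\end{theorem}

Here the left side means the fixed set of a Conley index representing $\SWF(\Sigma,\s)$.

\begin{corollary}\label{cor:Smith}
If $n=p$ is prime, then $\dim\HFhat(Y,\ft;\F_p)\le\dim\HFhat(\Sigma,\s;\F_p)$. In particular, if $\Sigma$ is an L-space over $\F_p$, then so is $\Sigma/\tau$.
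\end{corollary}

For free actions these two statements are due to Lidman and Manolescu \cite{LM2}. Hendricks, Lidman and Lipshitz \cite{HLL} proved the inequality for double covers branched along null-homologous links. For branched covers of knots in $S^3$, fixed-point spectra were considered by Kang, Park and Taniguchi \cite{KPT}, and Theorem \ref{thm:fixed} may be viewed as a homotopical form of the rank one theorem of Iida and Taniguchi \cite{IT}.

\subsection{Cone singularities and an outline of the proof of Theorem \ref{thm:Lef}}
The $\tilde\tau$-invariant part of the Seiberg--Witten flow on $\Sigma$ is a flow on the quotient orbifold, which has cone singularities along a link. We round off the cones inside tubes of radius $\epsilon$. The spin$^c$ connection has to be modified as well, and both changes create curvature of size $\epsilon^{-2}$. However, the new scalar curvature is nonnegative and dominates the curvature of the connection in the Weitzenb\"ock formula. This gives estimates that are uniform in $\epsilon$. They show that the Conley index for the rounded metric agrees with that of the orbifold when $\epsilon$ is small, which is Theorem \ref{thm:fixed}.

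The same estimates in dimension four compare the indices of Dirac operators on a bounding orbifold and on its smoothing. This determines the suspensions in Theorem \ref{thm:fixed}, and it is where the signature enters. The classical Lefschetz fixed point theorem then finishes the proof.

Comparisons between numerical Seiberg--Witten invariants of a 3-orbifold and of its underlying manifold appear in \cite{Chen,LRS2}. In particular, \cite{LRS2} uses positive curvature near the singular set to control a curvature perturbation. Those arguments count solutions, whereas we compare the flows themselves and need no transversality or gluing.

\subsection{Organization}
Section \ref{sec:background} recalls the Floer homotopy type. Section \ref{sec:continuation} proves a continuation result for Conley indices under weak convergence hypotheses. In Section \ref{sec:smoothing} we verify these hypotheses for the smoothing of a cone and prove Theorem \ref{thm:fixed}. Section \ref{sec:index} contains the index computation. In Section \ref{sec:proof} we prove Theorems \ref{thm:Lef} and \ref{thm:Lspace} and give examples.

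\section{Seiberg--Witten Floer homotopy types}\label{sec:background}

In this section we fix notation and state the results that we take from the literature.

\subsection{The flow and its Conley index}\label{sec:flow}
Let $M$ be an oriented Riemannian rational homology sphere. Let $\s$ be a spin$^c$ structure with spinor bundle $\bS$ and Clifford multiplication $\rho$, and fix a spin$^c$ connection $A$. We call $A$ \emph{flat} if the induced connection $A^t$ on $\det\bS$ is flat. Let $V\subset L^2(iT^*M\oplus\bS)$ consist of the pairs $(a,\phi)$ with $d^*a=0$, and let $\Pi$ be the orthogonal projection to $V$. The circle acts on $V$ by multiplication on $\phi$. The Seiberg--Witten flow is $\dot x=-lx-c(x)$, where
\begin{equation}\label{eq:lc}
l(a,\phi)=(*da,D_A\phi),\qquad c(a,\phi)=\bigl(\Pi q(\phi),\ \rho(a)\phi+\xi\phi\bigr).
\end{equation}
Here $q(\phi)=\rho^{-1}(\phi\phi^*)_0$, and $\xi$ is the function with mean zero and $d\xi=(1-\Pi)q(\phi)$.

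Let $E^\lambda\subset V$ be spanned by the eigenvectors of $l$ with eigenvalues in $(-\lambda,\lambda)$, and let $p^\lambda$ be the projection to it. Let $N^\lambda\subset E^\lambda$ be spanned by the eigenforms of $*d$ with negative eigenvalue. We call $\lambda>0$ \emph{generic} if $\pm\lambda$ are not eigenvalues.

Suppose that $A$ is flat. Manolescu \cite{Man} showed that any sufficiently large ball in a high Sobolev norm is, for large $\lambda$, an isolating neighborhood for the flow $\dot x=-lx-p^\lambda c(x)$ on $E^\lambda$. (He uses a smoothed version of $p^\lambda$; our arguments allow for this.) Let $I^\lambda$ be the equivariant Conley index. It has the equivariant homotopy type of a finite complex \cite{Geba}. Its $S^1$-fixed set is homotopy equivalent to the sphere $S^{N^\lambda}$, and the action is free elsewhere.

To normalize it, choose a compact spin$^c$ 4-manifold $Z$ bounded by $(M,\s)$. Attach an end $[0,\infty)\times M$ and extend $A$. On the end the Dirac operator is $\partial_t+D_A$. Add a zeroth order term, supported on the end and of norm at most $\lambda$, so that it becomes $\partial_t+D_A+\lambda$ for $t\ge1$. For generic $\lambda$ the result is a Fredholm operator $\bD\colon L^2_1\to L^2$. Put
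\begin{equation}\label{eq:nu}
\nu^\lambda=\ind_\C\bD-\tfrac18\bigl(c_1^2-\sigma(Z)\bigr).
\end{equation}
By \cite{APS}, $\nu^\lambda$ does not depend on $Z$, and it increases by the complex multiplicity whenever $-\lambda$ decreases through an eigenvalue of $D_A$. It is the sum of Manolescu's correction term $n(M,\s,g)$ and the number of eigenvalues of $D_A$ in $(-\lambda,0]$. The invariant of \cite{Man} is thus the formal desuspension
\begin{equation}\label{eq:SWF}
\SWF(M,\s)=S^{-N^\lambda-\nu^\lambda\C}\wedge I^\lambda.
\end{equation}
Note that \eqref{eq:lc} and \eqref{eq:nu} make sense when $A$ is not flat.

\subsection{Cohomology}
There are isomorphisms
\begin{equation}\label{eq:HF}
\widetilde H^{S^1}_*(\SWF(M,\s))\cong\mathit{HF}^+(M,\s),\qquad\widetilde H_*(\SWF(M,\s))\cong\HFhat(M,\s)
\end{equation}
with any coefficients. They preserve the absolute gradings, and the first preserves the action of $U$. This combines \cite{LM1} with the equivalence of monopole and Heegaard Floer homology; see \cite[Section 1]{LM2} and \cite[Remark 1.1]{LRS1} for the statements and the original sources.

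Let $X$ be a based finite $S^1$-complex with $X^{S^1}\simeq S^s$. The restriction
\[
\widetilde H^*_{S^1}(X)\to\widetilde H^*_{S^1}(X^{S^1})=\Q[U]\cdot z,\qquad\deg z=s,
\]
has image $U^{b(X)}\Q[U]\cdot z$ for some integer $b(X)\ge0$. Its kernel $\Hred(X)$ is the $U$-torsion submodule. The long exact sequence of the pair gives
\begin{equation}\label{eq:ses}
0\to\bigl(\Q[U]/U^{b(X)}\bigr)\cdot z\to H^*(X/S^1,X^{S^1})\to\Hred(X)\to0,
\end{equation}
where the first map raises degree by one. Hence
\[
e(X):=(-1)^s\chi(X/S^1,X^{S^1})=(-1)^s\chi(\Hred(X))-b(X).
\]
If \eqref{eq:SWF} holds, then \eqref{eq:HF} shows that $\Hred(I^\lambda)$ is dual to $\HFred(M,\s)$ and that
\begin{equation}\label{eq:be}
b(I^\lambda)=\tfrac12d(M,\s)+\nu^\lambda,\qquad e(I^\lambda)=\chi(\HFred(M,\s))-\tfrac12d(M,\s)-\nu^\lambda.
\end{equation}
As usual, $\HFred$ is a quotient of $\mathit{HF}^+$ and carries the mod $2$ grading in which the tower is even.

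\subsection{Cyclic actions}\label{sec:actions}
Suppose that an orientation-preserving isometry $\tau$ of order $n$ preserves $\s$, and that $A$ is flat. Since $b_1(M)=0$, there is a lift $\tilde\tau$ to $\bS$ preserving $A$, unique up to a scalar, and we may arrange that $\tilde\tau^n=1$. The lifts with this property are
\[
\tau_k=\zeta^k\tilde\tau,\qquad\zeta=e^{2\pi i/n},\quad0\le k<n.
\]
The construction of $I^\lambda$ is then $S^1\times\Z_n$-equivariant, and changing $\lambda$ or the invariant metric alters it by equivariant suspensions \cite{BH}. We define
\[
\Lef(\tau,\s)=(-1)^{\dim(N^\lambda)^\tau}\sum_i(-1)^i\tr\bigl(\tilde\tau^*\mid\Hred^i(I^\lambda)\bigr).
\]
The sign in front equals $(-1)^{\dim N^\lambda}\det(\tau|N^\lambda)$. Thus we are using the grading in which the tower is even, and the action that is trivial on the tower. This number is unchanged by suspensions, and it is independent of the lift because $S^1$ is connected. Since $\tilde\tau$ has finite order,
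\begin{equation}\label{eq:trace}
|\Lef(\tau,\s)|\le\dim\HFred(M,\s).
\end{equation}

\section{Continuation of Conley indices}\label{sec:continuation}

The metrics that we want to compare have unbounded curvature, so we have no uniform control of higher Sobolev norms. In this section we show that control in $L^4$ is enough. We write $\|\cdot\|_r$ for the $L^r$ norm and $\wto$ for weak convergence in $L^2$.

\subsection{Convergent systems}
By a \emph{system} we mean a triple $(V,l,c)$ as in Section \ref{sec:flow}, with $A$ not necessarily flat, or the restriction of such a triple to the vectors fixed by a lift $\tilde\tau$ preserving $A$. In the second case norms are computed on $M/\tau$. A system has a Weitzenb\"ock term $\cR=D_A^2-\nabla_A^*\nabla_A$.

Consider systems $(V_j,l_j,c_j)$ for $j\in\mathbb N\cup\{\infty\}$. Suppose that each $V_j$ is embedded equivariantly, preserving all $L^r$ norms, in the space $L^2(\Omega)$ of sections of a fixed Euclidean bundle over a space of finite measure. Let $\Pi_j$ be the orthogonal projection to $V_j$. On the complexification of $L^2(\Omega)$, put $G_j=(l_j-i)^{-1}\Pi_j$.

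\begin{definition}
The sequence of systems \emph{converges} if the following hold, with $C$ independent of $j$, and with (C2) and (C3) required along every subsequence.
\begin{itemize}
\item[(C1)] $\|x\|_6\le C(\|l_jx\|_2+\|x\|_2)$ and $\|c_j(x)\|_2\le C(1+\|x\|_4)^3$.
\item[(C2)] If $y_j\wto y$, then $G_jy_j\to G_\infty y$ in $L^4$.
\item[(C3)] If $x_j\in V_j$ and $x_j\to x\in V_\infty$ in $L^4$, then $c_j(x_j)\wto c_\infty(x)$.
\item[(C4)] $\cR_j\ge-C$.
\end{itemize}
\end{definition}

By the usual elliptic estimates and Sobolev embeddings, a constant sequence converges. So does the sequence defined by connections $A_j\to A_\infty$ converging smoothly on a fixed Riemannian manifold. For the rest of this section we fix a convergent sequence.

\begin{lemma}\label{lem:spectral}
Let $\lambda$ be generic for $l_\infty$. For large $j$ it is generic for $l_j$, and there are equivariant $L^2$-isometries $\iota_j\colon E^\lambda_\infty\to E^\lambda_j$ such that $\iota_jx\to x$ in $L^4$ for each $x$, and $\iota_j^{-1}l_j\iota_j\to l_\infty$.
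\end{lemma}

\begin{proof}
The operator $G_\infty\colon L^2\to L^4$ is compact, so (C2) implies that $G_j\to G_\infty$ in the norm of operators $L^2\to L^4$. The $G_j$ are compact normal operators on $L^2$. Their nonzero eigenvalues are the numbers $(t-i)^{-1}$, for $t$ an eigenvalue of $l_j$. Hence $p_j^\lambda\Pi_j$ and $l_jp_j^\lambda\Pi_j$ are given, for large $j$, by integrals of the resolvent of $G_j$ over a fixed contour, and they converge in norm on $L^2$. The identity $p_j^\lambda\Pi_j=G_j(l_j-i)p_j^\lambda\Pi_j$ improves the first convergence to the norm $L^2\to L^4$. Take $\iota_j$ to be the isometric factor in the polar decomposition of $p_j^\lambda\Pi_j|E_\infty^\lambda$.
\end{proof}

\subsection{Uniform estimates}
A \emph{cutoff at level $\lambda$} is a function $P$ of $l_j$ with values in $[0,1]$ that equals $1$ on $(-\lambda,\lambda)$. A \emph{$P$-trajectory} is a bounded continuous path $x\colon\R\to V_j\cap L^4$ that satisfies
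\[
\dot x=-l_jx-Pc_j(x)
\]
after pairing with each eigenvector. When $P=1$ we call it a \emph{trajectory}.

\begin{lemma}\label{lem:tail}
Let $x\colon\R\to V_j$ be a bounded solution of $\dot x+l_jx=y$, with $\sup_t\|y(t)\|_2\le K$. For $\mu\ge1$ we have
\[
\|(1-p_j^\mu)x(t)\|_4\le C'K\mu^{-1/4},
\]
where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
Let $x_m$ be the component of $x$ on which $2^m\mu\le|l_j|<2^{m+1}\mu$. Integrate the equation from $-\infty$ on the positive eigenspaces and from $+\infty$ on the negative ones. This gives $\|x_m(t)\|_2\le2K/(2^m\mu)$, and then $\|x_m(t)\|_6\le6CK$ by (C1). Now use $\|x_m\|_4\le\|x_m\|_2^{1/4}\|x_m\|_6^{3/4}$ and sum over $m\ge0$.
\end{proof}

For a fixed system, the same decomposition turns a bound on $y$ in $L^2_s$ into a bound on $x$ in $L^2_{s'}$ for every $s'<s+1$. Apply this to a $P$-trajectory and use Sobolev multiplication. We obtain bounds on $x$ in $L^2_{s'}$ first for $s'<1$, then for $s'<\frac32$, then for $s'<\frac52$, and so on. Thus:
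\begin{equation}\label{eq:bootstrap}
\begin{minipage}{0.85\textwidth}
For fixed $j$, an $L^4$ bound on a $P$-trajectory implies a bound in every Sobolev norm, independent of $P$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:apriori}
There is a constant $C_0$ such that, for all large $j$ including $j=\infty$, every trajectory satisfies $\sup_t\|x(t)\|_4\le C_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bootstrap}, a trajectory $x=(a,\phi)$ is smooth with all derivatives bounded. The pair $(A+a+\xi\,dt,\phi)$ solves the Seiberg--Witten equations on $\R\times M$, perturbed by the curvature of $A$. The Weitzenb\"ock formula on $\R\times M$ gives
\[
\tfrac12\Delta|\phi|^2\le-\langle\cR_j\phi,\phi\rangle-c_0|\phi|^4
\]
for a universal $c_0>0$. Passing to a limit of time translates, we may assume that $|\phi|$ attains its supremum. So $|\phi|^2\le C/c_0$ by (C4).

It follows that the right side of $\dot a+{*da}=-\Pi_jq(\phi)$ is uniformly bounded in $L^2$. Since $b_1=0$, the operator $*d$ is invertible on the coclosed forms of the limit system. By Lemma \ref{lem:spectral}, its eigenvalues are bounded away from zero uniformly in $j$. Integrating the equation as before bounds $\|a(t)\|_2$. Now (C1) bounds $\|p_j^1a(t)\|_4$, and Lemma \ref{lem:tail} bounds $\|(1-p_j^1)a(t)\|_4$.
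\end{proof}

\begin{lemma}\label{lem:isolate}
Let $C_0<R<R'$. There are $\lambda_0$ and $j_0$ with the following property. If $j_0\le j\le\infty$ and $P$ is a cutoff at level $\lambda_0$, then every $P$-trajectory with $\sup_t\|x(t)\|_4\le R'$ satisfies $\|x(t)\|_4<R$ for all $t$.
\end{lemma}

\begin{proof}
It suffices to treat finite $j$, since the case $j=\infty$ then follows by considering a constant sequence. Suppose the statement fails. Along a subsequence there are cutoffs $P_j$ at levels tending to infinity, and $P_j$-trajectories $x_j$ with $\sup_t\|x_j(t)\|_4\le R'$ and $\|x_j(0)\|_4\ge R$. By (C1), $P_jc_j(x_j)$ is uniformly bounded in $L^2$.

For each generic $\mu$, the paths $\iota_j^{-1}p_j^\mu x_j$ in the finite-dimensional space $E^\mu_\infty$ are uniformly bounded and uniformly Lipschitz. By Lemma \ref{lem:tail}, $(1-p_j^\mu)x_j$ is $O(\mu^{-1/4})$ in $L^4$, uniformly in $j$ and $t$. A diagonal subsequence therefore converges in $L^4$, locally uniformly in $t$, to a bounded path $x$ in $V_\infty$.

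Pair the equation for $x_j$ with $\iota_jv$, where $v\in E_\infty^\mu$, and integrate over a time interval. For large $j$ we have $P_j=1$ on $E_j^\mu$. By Lemma \ref{lem:spectral}, (C3) and dominated convergence, $x$ is a trajectory of the limit system. But $\|x(0)\|_4\ge R>C_0$, contradicting Lemma \ref{lem:apriori}.
\end{proof}

\subsection{Comparison of indices}
Fix $R>C_0$, and take $\lambda_0$ and $j_0$ from Lemma \ref{lem:isolate} with $R'=3R$. For $j\ge j_0$ and $\lambda\ge\lambda_0$, the $L^4$ ball of radius $R$ in $E^\lambda_j$ is an isolating neighborhood for $\dot x=-l_jx-p_j^\lambda c_j(x)$. Let $I_j^\lambda$ be its equivariant Conley index.

\begin{proposition}\label{prop:continuation}
Let $j\ge j_0$ and $\lambda\ge\lambda_0$.
\begin{enumerate}
\item For $\mu\ge\lambda$ we have $I_j^\mu\simeq S^{E^-}\wedge I_j^\lambda$, where $E^-$ is the negative eigenspace of $l_j$ in $E_j^\mu\ominus E_j^\lambda$.
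\item If $\lambda$ is generic for $l_\infty$, then $I^\lambda_j\simeq I^\lambda_\infty$ for all sufficiently large $j$.
\item For fixed $j$ and large $\lambda$, the index $I_j^\lambda$ does not depend on $R$. If the system is that of a manifold with a flat connection, it agrees with the index of Section \ref{sec:flow}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:isolate}, the ball in $E_j^\mu$ remains isolating while we deform the cutoff linearly from $p_j^\mu$ to $p_j^\lambda$. After this deformation, the component in $E_j^\mu\ominus E_j^\lambda$ obeys a hyperbolic linear equation, and so vanishes on bounded orbits. We can therefore deform $c_j(x)$ to $c_j(p_j^\lambda x)$ without changing the bounded orbits. The resulting flow is a product.

(2) By Lemma \ref{lem:spectral} and (C3), the vector fields $\iota_j^{-1}(l_j+p_j^\lambda c_j)\iota_j$ converge to $l_\infty+p_\infty^\lambda c_\infty$ uniformly on compact subsets of $E_\infty^\lambda$. Let $\mathcal B\subset E_\infty^\lambda$ be the $L^4$ ball of radius $2R$. It is isolating for the limit field, hence also along the linear homotopy to the $j$th field when $j$ is large. Finally, $\iota_j\mathcal B$ lies between the balls of radii $R$ and $3R$, so it isolates the invariant set that defines $I_j^\lambda$.

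(3) Apply Lemma \ref{lem:isolate} to the constant sequence. For large $\lambda$, it shows that any two given sufficiently large $L^4$ balls isolate the same set, and that we may deform $p^\lambda$ to its smoothed version. By \eqref{eq:bootstrap}, this set lies in a Sobolev ball whose radius is independent of $\lambda$. That Sobolev ball lies in turn in a fixed $L^4$ ball. So for large $\lambda$ it has the same maximal invariant set, and the Conley index depends only on this set.
\end{proof}

For a system with a symmetry $\tilde\tau$, the arguments in (1) and (3) are equivariant. Moreover, the fixed sets of an invariant index pair form an index pair for the restricted flow. Hence $(I^\lambda)^{\tilde\tau}$ is the index of the $\tilde\tau$-invariant system.

\begin{corollary}\label{cor:nonflat}
Suppose that the $j$th system is that of $(M,\s)$ with an arbitrary connection $A$, where $j\ge j_0$. Then \eqref{eq:SWF} and \eqref{eq:be} hold for $I_j^\lambda$, for every generic $\lambda\ge\lambda_0$.
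\end{corollary}

\begin{proof}
By (1) and the behavior of $\nu^\lambda$, the right side of \eqref{eq:SWF} is independent of $\lambda$. By (2) and the homotopy invariance of the Fredholm index, it is locally constant along the segment joining $A$ to a flat connection. At the flat connection it is $\SWF(M,\s)$ by (3).
\end{proof}

\section{Smoothing cone singularities}\label{sec:smoothing}

We now construct the convergent sequence that proves Theorem \ref{thm:fixed}. The local model will also be needed in dimension four, so we describe both cases together.

\subsection{The local model}\label{sec:model}
Let $B$ be a circle, or an oriented surface that is compact apart from cylindrical ends. Fix an integer $m\ge2$. On the product of $B$ with a disk, consider metrics
\[
g_B+dr^2+f(r)^2d\theta^2,\qquad\theta\in\R/2\pi\Z.
\]
The function $f_\infty=r/m$ gives the \emph{cone metric}, which is the quotient of a smooth product by a rotation of order $m$.

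Fix a small $r_*>0$ and a smooth concave function $f$ on $[r_*,\infty)$ that equals $r-r_*$ near $r_*$ and $r/m$ for $r\ge1$. Put $f_j(r)=\epsilon_jf(r/\epsilon_j)$, where $\epsilon_j=2^{-j}$ and $j$ is large. This defines a smooth metric with core at $r=\epsilon_jr_*$. It agrees with the cone metric outside the tube $T_j=\{r\le\epsilon_j\}$. The Gauss curvature of the disk is $K_j=-f_j''/f_j\ge0$. Since $1/m\le f_j'\le1$, these metrics are uniformly bi-Lipschitz to the product of $B$ with a Euclidean disk.

Away from the core, the spinor bundle of the disk has a frame $u^+,u^-$ in which Clifford multiplication by the polar frame is constant. For a function $\beta(r)$, consider the spin$^c$ connection
\begin{equation}\label{eq:connection}
\nabla u^\pm=i\bigl(\beta\pm\tfrac12f'\bigr)\,d\theta\otimes u^\pm.
\end{equation}
We take its product with a spin$^c$ connection pulled back from $B$, translation invariant on any ends. If $f'=1$ and $\beta=\frac12$ near the core, then $e^{-i\theta}u^+$ and $u^-$ are parallel there. The bundle, connection and Clifford multiplication then extend over the core, and $\beta\equiv\frac12$ gives the usual spin connection of the disk.

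For the cone metric, every flat connection off the core has this form with $\beta$ constant, since any two differ by a flat line bundle. Its pullback under $\theta=m\theta'$ extends over the core exactly when the meridional holonomy is trivial, that is, when $m\beta+\frac12\in\Z$. A gauge transformation changes $\beta$ by any integer, so we may assume
\[
\beta=\frac{2k+1}{2m},\qquad0\le k<m.
\]
We call $k$ the \emph{weight}. We smooth a connection of weight $k$ by using \eqref{eq:connection} with $f=f_j$ and
\begin{equation}\label{eq:beta}
\beta_j=\tfrac12+\tfrac\kappa2(1-f_j'),\qquad\kappa=\frac{2k+1-m}{m-1}\in[-1,1].
\end{equation}
This equals $\frac12$ near the core and $\frac{2k+1}{2m}$ outside $T_j$, as required.

\begin{lemma}\label{lem:curvature}
The Ricci curvature of the smoothed metric and the Weitzenb\"ock term of the smoothed connection are bounded below, independently of $j$.
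\end{lemma}

\begin{proof}
The first claim holds because $K_j\ge0$. The Weitzenb\"ock term is $\frac14\mathrm{scal}+\frac12\rho(F_{A^t})$. The factor $B$ contributes a bounded amount. The disk contributes $2K_j$ to the scalar curvature, and it contributes
\[
2i\beta_j'\,dr\wedge d\theta=i\kappa K_j\cdot f_j\,dr\wedge d\theta
\]
to $F_{A^t}$. Its total contribution therefore has eigenvalues $\frac12(1\pm\kappa)K_j\ge0$.
\end{proof}

\subsection{Smoothing the quotient}\label{sec:quotient}
Let $\tau$, $\Sigma$ and $Y$ be as in Theorem \ref{thm:fixed}. Point stabilizers are cyclic groups of rotations. So $\Sigma\to Y$ is branched over a link $L$, possibly empty, with an order $m$ attached to each component. By transfer, $Y$ is a rational homology sphere. Choose a metric on $Y\setminus L$ that is a cone metric near each component of $L$. It lifts to a smooth invariant metric on $\Sigma$.

Given $(\s,\tilde\tau)$, averaging a flat connection gives an invariant flat connection $A$. The spinor bundle and $A$ descend to $Y\setminus L$, and they have a weight along each component of $L$. Smoothing gives a Riemannian manifold $Y_j\cong Y$ with a spin$^c$ structure $\ft$ and a connection $A_j$.

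This construction only needs $A$ to be invariant and flat near the branch locus. Such connections form an affine space, and the smoothing varies continuously with $\epsilon_j$, so $\ft$ depends only on $(\s,\tilde\tau)$. Every $\ft$ occurs: choose a connection on it of the form \eqref{eq:beta} near $L$, with $k=0$, then replace the tubes by cones and pull back to $\Sigma$.

Let $\Omega$ be the disjoint union of $Y\setminus L$, with the cone metric, and all of the smoothed tubes $T_j$. It has finite volume. Each $Y_j$ is a subset of $\Omega$, and we extend sections over $Y_j$ by zero. We identify invariant $L^2$ sections over $\Sigma$ with $L^2$ sections over $Y\setminus L$.

\begin{lemma}\label{lem:Rellich}
Let $x_j$ be functions, 1-forms or spinors on $Y_j$.
\begin{enumerate}
\item We have $\|x_j\|_6\le C(\|x_j\|_2+\|\nabla x_j\|_2)$, with $C$ independent of $j$. For functions of mean zero, the term $\|x_j\|_2$ may be omitted.
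\item If $\|x_j\|_2+\|\nabla x_j\|_2$ is bounded, then a subsequence converges in $L^4(\Omega)$, and weakly in $L^2_1$ away from $L$, to an invariant $L^2_1$ section over $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $Y_j$ are uniformly bi-Lipschitz to a fixed manifold. So the Sobolev and Poincar\'e inequalities for functions hold uniformly, and Kato's inequality gives (1).

For (2), Rellich's theorem gives convergence on compact subsets of $Y\setminus L$. By (1) and H\"older's inequality, the $L^4$ norm of $x_j$ on a set of small volume is uniformly small. This gives convergence in $L^4(\Omega)$ to some $x$, with $x$ and $\nabla x$ square integrable off the branch locus.

Let $\chi_\delta$ be a cutoff function on $\Sigma$ that vanishes within distance $\delta$ of the branch locus, equals $1$ beyond distance $2\delta$, and has $|d\chi_\delta|\le2/\delta$. Since the codimension is two, $\|d\chi_\delta\|_2$ is bounded. Hence $\int|d\chi_\delta|\,|y|\to0$ for every $y\in L^2$. Multiplying test sections by $\chi_\delta$, we see that a first order linear differential equation between $L^2$ sections holds on $\Sigma$ if it holds off the branch locus. In particular, $x\in L^2_1(\Sigma)$.
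\end{proof}

\begin{proposition}\label{prop:converge}
The systems of $(Y_j,A_j)$ converge to the $\tilde\tau$-invariant system of $(\Sigma,A)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:curvature} gives (C4). Together with the Bochner and Weitzenb\"ock formulas, it also gives
\begin{equation}\label{eq:Garding}
\|\nabla x\|_2\le C(\|l_jx\|_2+\|x\|_2),\qquad x\in V_j.
\end{equation}
Lemma \ref{lem:Rellich}(1) now gives the first inequality of (C1). It also gives $\|\xi\|_4\le C\|q(\phi)\|_2$, so the second follows from H\"older's inequality.

Next we compare Hodge decompositions. Let $y_j\wto y$ be 1-forms on $\Omega$, and write $y_j|_{Y_j}=\Pi_jy_j+d\xi_j$ with $\xi_j$ of mean zero. By Lemma \ref{lem:Rellich}, a subsequence of $\xi_j$ converges in $L^4$ to a function $\xi\in L^2_1(\Sigma)$ of mean zero. Then $\Pi_jy_j\wto y|_{Y\setminus L}-d\xi$. This limit is coclosed off the branch locus, and hence on all of $\Sigma$ by the cutoff argument above. So it equals $\Pi_\infty y$. As the limits are unique, the whole sequence satisfies
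\begin{equation}\label{eq:Hodge}
\Pi_jy_j\wto\Pi_\infty y,\qquad\xi_j\to\xi\ \text{ in }L^4.
\end{equation}
For spinors the first statement is immediate, since $\Pi_j$ is restriction to $Y_j$.

If $x_j=(a_j,\phi_j)$ converges in $L^4$, then $q(\phi_j)$ and $\rho(a_j)\phi_j$ converge in $L^2$. Applying \eqref{eq:Hodge} to $y_j=q(\phi_j)$ gives (C3).

Finally, let $y_j\wto y$ and put $x_j=G_jy_j$. By \eqref{eq:Garding} and Lemma \ref{lem:Rellich}, every subsequence has a further subsequence converging in $L^4$ to some $x\in L^2_1(\Sigma)$. The form part of $x$ is coclosed, and $(l_\infty-i)x=\Pi_\infty y$ by \eqref{eq:Hodge}. So $x=G_\infty y$, which proves (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Choose $\lambda$ large and generic, and then $j$ large. By Propositions \ref{prop:converge} and \ref{prop:continuation},
\begin{equation}\label{eq:fixed}
I^\lambda(\Sigma,A)^{\tilde\tau}\simeq I^\lambda(Y_j,A_j).
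\end{equation}
By Corollary \ref{cor:nonflat}, the right side is a suspension of $\SWF(Y,\ft)$. We saw above that every $\ft$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Smith}]
Apply the classical Smith inequality to the action of $\tilde\tau$ on $I^\lambda(\Sigma,A)$, and use \eqref{eq:fixed} and \eqref{eq:HF}.
\end{proof}

\section{The Dirac index of a branched cover}\label{sec:index}

In this section $L\subset Y$ and $\Sigma$ are as in Theorem \ref{thm:Lef}. We compute the total suspension in \eqref{eq:fixed} as $\tilde\tau$ runs over all $n$ lifts.

\subsection{Lifting spin$^c$ structures}\label{sec:lifting}
Choose a compact 4-manifold $Z$ bounded by $Y$, with a spin$^c$ structure $\ft_Z$ extending $\ft$. Push a Seifert surface for $L$ into a collar of $Y$, obtaining a surface $F\subset Z$. Attach cylindrical ends to both. The 3-manifold swept out by the push determines a map $u\colon Z\setminus F\to S^1$. We take $u$ to be constant outside the collar and the end, translation invariant on the end, and equal to $e^{i\theta}$ on a tubular neighborhood $F\times D^2$. Let $\alpha=-iu^{-1}du$. Its period on a loop $\ell\subset Y\setminus L$ is $2\pi\lk(\ell,L)$.

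Let $W\to Z$ be the $n$-fold cyclic cover branched along $F$ on which $u$ has an $n$th root $w$, so that $\tau^*w=\zeta w$. Then $W$ is bounded by $\Sigma$, and Novikov additivity gives
\begin{equation}\label{eq:signature}
\sigma(W)=n\sigma(Z)+\sigma_n(L).
\end{equation}

Give $Z$ a metric that is cylindrical on the end and is a cone metric of order $n$ near $F$. Choose a connection on $\det\ft_Z$ that is flat on the collar and the end, and translation invariant on the end. We obtain a spin$^c$ connection $A$ on $Z\setminus F$, which near $F$ has the form \eqref{eq:connection} with $\beta=\frac12$. For $0\le k<n$, the connection
\[
A^{(k)}=A+i\,\frac{2k+1-n}{2n}\,\alpha
\]
has weight $k$. Its pullback therefore extends over $W$, giving a $\Z_n$-equivariant spinor bundle with connection.

On $W$ we have $A^{(k)}-A^{(0)}=w^{-k}d(w^k)$. So multiplication by $w^k$ identifies these $n$ bundles with connection. It is parallel, so it extends over the branch locus. Since $\tau^*w=\zeta w$, it identifies the $n$ equivariant structures with the $n$ different lifts of $\tau$. We thus obtain a single spin$^c$ structure $\s_W$, and we define
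\[
\s(L,\ft)=\s_W|_\Sigma.
\]
This restriction is described by the same formulas on $Y$, so it depends only on $L$ and $\ft$. We index the lifts so that the $\tau_k$-invariant spinors are the spinors of $A^{(k)}$.

Two properties follow directly. First, the determinant curvature on $W$ is the pullback of that on $Z$, and it has compact support. Hence the connection on $\Sigma$ is flat, and
\begin{equation}\label{eq:c1}
c_1(\s_W)^2=n\,c_1(\ft_Z)^2.
\end{equation}
Second, by \eqref{eq:beta} the smoothing of $A^{(k)}$ is obtained from the connection with $\beta\equiv\frac12$ by adding the smooth form $\frac{i\kappa}2(1-f_j')\alpha$, where $f_j'=1/n$ outside $T_j$. So for every $k$ it is a connection $A_j^{(k)}$ on the original spin$^c$ structure $\ft_Z$, over the smoothed manifold $Z_j$. In particular, all $n$ lifts give the same $\ft$ in Theorem \ref{thm:fixed}.

\begin{lemma}\label{lem:Turaev}
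If $Y=S^3$, $n=2$, and $\omega$ is the quasi-orientation of $L$, then $\s(L,\ft)$ is induced by $\s_\omega$.
\end{lemma}

\begin{proof}
Off the branch locus, $\s_\omega$ is defined as the pullback of the spin structure of $S^3$, twisted by the real line bundle with holonomy $(-1)^{\lk(\bar\ell,L)/2}$ along a loop $\ell$ with image $\bar\ell$ \cite[Section 2.2]{Turaev}. This is also the holonomy of the pullback of $A^{(1)}-A=\frac i4\alpha$. So the two spinor bundles with connection are isomorphic off the branch locus. The isomorphism is parallel, and therefore extends.
\end{proof}

\subsection{Comparing indices}
Fix $\lambda$ generic for $\Sigma$, and fix $k$. Let $\bD_j$ be the operator of \eqref{eq:nu} for $(Z_j,A_j^{(k)})$. Let $\bD_\infty$ be the restriction of the corresponding operator on $W$ to $\tau_k$-invariant spinors.

\begin{proposition}\label{prop:index}
For all large $j$ we have $\ind\bD_j=\ind\bD_\infty$.
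\end{proposition}

\begin{proof}
Let $Z_j^c$ be the compact part of $Z_j$ obtained by removing $\{t>2\}$. We claim that
\begin{equation}\label{eq:end}
\|\psi\|_2+\|\nabla\psi\|_2\le C\bigl(\|\bD_j\psi\|_2+\|\psi\|_{L^2(Z_j^c)}\bigr),
\end{equation}
with $C$ independent of $j$, and likewise for $\bD_j^*$. By Lemma \ref{lem:curvature}, $\|\nabla\psi\|_2\le C(\|\bD_j\psi\|_2+\|\psi\|_2)$. By Proposition \ref{prop:converge} and Lemma \ref{lem:spectral}, the distance from $-\lambda$ to the Dirac spectrum of $Y_j$ is at least some $\gamma>0$ independent of $j$. Hence $\|\bD_j\psi\|_2\ge\gamma\|\psi\|_2$ when $\psi$ is supported in $\{t\ge1\}$. Cutting off between $t=1$ and $t=2$ proves the claim.

The proof of Lemma \ref{lem:Rellich} applies in dimension four, with $L^4$ and $L^2$ in place of $L^6$ and $L^4$. So if the left side of \eqref{eq:end} is bounded along a sequence $\psi_j$, then a subsequence converges to an invariant $L^2_1$ spinor on $W$. The convergence is weak in $L^2_1$ away from $F$, and strong in $L^2$ on the compact parts.

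Choose a finite-dimensional space $\mathcal H$ of smooth spinors, compactly supported in $Z\setminus F$, that spans the cokernel of $\bD_\infty$. For large $j$, put
\[
\Phi_j(\psi,h)=\bD_j\psi+h,\qquad h\in\mathcal H.
\]
Then $\ind\Phi_j=\ind\bD_j+\dim\mathcal H$, and $\Phi_\infty$ is onto.

Suppose that $\Phi_j$ fails to be onto for infinitely many $j$. Then there are $\eta_j\in\ker\bD_j^*$ orthogonal to $\mathcal H$, and by \eqref{eq:end} we may normalize them so that $\|\eta_j\|_{L^2(Z_j^c)}=1$. A subsequence converges to a nonzero element of $\ker\bD_\infty^*$ orthogonal to $\mathcal H$, a contradiction. So $\Phi_j$ is onto for large $j$.

By \eqref{eq:end}, the form $\|\psi\|^2_{L^2(Z_j^c)}+\|h\|_2^2$ is positive definite on $\ker\Phi_j$. Orthonormal families for this form have subsequences converging to orthonormal families in $\ker\Phi_\infty$. Thus $\dim\ker\Phi_j\le\dim\ker\Phi_\infty$ for large $j$, which gives $\ind\bD_j\le\ind\bD_\infty$. The same argument for the adjoints gives the opposite inequality.
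\end{proof}

\begin{corollary}\label{cor:nu}
Let $\nu$ be the number \eqref{eq:nu} for $\Sigma$, and let $\nu_k$ be that for $(Y_j,A_j^{(k)})$. For large $j$,
\[
\nu-\sum_{k=0}^{n-1}\nu_k=\tfrac18\sigma_n(L).
\]
\end{corollary}

\begin{proof}
The space of spinors on $W$ is the direct sum of the $\tau_k$-invariant subspaces. So the index terms cancel, by Proposition \ref{prop:index}. The terms $c_1^2$ cancel by \eqref{eq:c1}. What remains is $\frac18(\sigma(W)-n\sigma(Z))$, and we apply \eqref{eq:signature}.
\end{proof}

\section{Proofs of Theorems \ref{thm:Lef} and \ref{thm:Lspace}}\label{sec:proof}

We now combine the description of the fixed sets with the index computation.

\begin{proof}[Proof of Theorem \ref{thm:Lef}]
Take $\lambda$ large and generic, and then $j$ large. Write $X=I^\lambda(\Sigma,\s)$, $X_k=X^{\tau_k}$ and $s=\dim(N^\lambda)^\tau$. Each $X_k$ has $S^1$-fixed set $(X^{S^1})^\tau\simeq S^s$. By \eqref{eq:fixed} and Corollary \ref{cor:nonflat},
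\begin{equation}\label{eq:eXk}
e(X_k)=\chi(\HFred(Y,\ft))-\tfrac12d(Y,\ft)-\nu_k.
\end{equation}

Let $\Lambda$ be the ordinary Lefschetz number of $\tilde\tau$ on the pair $(X/S^1,X^{S^1})$. We compute it in two ways. Each generator $U^iz$ in \eqref{eq:ses} is multiplied by $\det(\tau|N^\lambda)$ and contributes in a degree congruent to $\dim N^\lambda+1$ modulo $2$. It therefore adds $-(-1)^s$ to $\Lambda$. With \eqref{eq:be}, this gives
\[
(-1)^s\Lambda=\Lef(\tau,\s)-b(X)=\Lef(\tau,\s)-\tfrac12d(\Sigma,\s)-\nu.
\]

On the other hand, the Lefschetz number of a periodic map of a finite pair is the Euler characteristic of the fixed pair. The orbit of a point $x\notin X^{S^1}$ is fixed precisely when $\tilde\tau x$ is a scalar multiple of $x$. Since the orbit is free and $\tilde\tau^n=1$, the scalar is a uniquely determined $n$th root of unity. So the fixed set in $(X\setminus X^{S^1})/S^1$ is the disjoint union of the sets $(X_k\setminus X_k^{S^1})/S^1$, and
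\[
(-1)^s\Lambda=\sum_{k=0}^{n-1}e(X_k).
\]
Comparing the two expressions and substituting \eqref{eq:eXk}, we find
\[
\Lef(\tau,\s)-\tfrac12d(\Sigma,\s)=n\Bigl(\chi(\HFred(Y,\ft))-\tfrac12d(Y,\ft)\Bigr)+\nu-\sum_k\nu_k.
\]
Corollary \ref{cor:nu} completes the proof of the general formula. For $Y=S^3$ the term in parentheses vanishes, and Lemma \ref{lem:Turaev} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lspace}]
Suppose that $\HFhat(\Sigma_2(L),\s_\omega)$ is one-dimensional over some field. By the universal coefficient theorem it is also one-dimensional over $\Q$, and supported in the same degree. That degree is the $d$-invariant over either field, and $\HFred(\Sigma_2(L),\s_\omega)=0$. Hence the right side of \eqref{eq:main} vanishes.
\end{proof}

The inequality in Corollary \ref{cor:bound} follows from \eqref{eq:main} and \eqref{eq:trace}. The next example shows that it is sharp.

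\begin{example}
The torus knot $T(3,6k+1)$ has signature $-8k$. Its double branched cover is $\Sigma(2,3,6k+1)$, which has $d=0$ and $\dim\HFred=k$ \cite{OS}. So both sides of the inequality equal $2k$. Now take a connected sum with any number of Hopf links. This adds $\R P^3$ summands to the cover, and does not change $\dim\HFred$ in any spin structure. The quantity $d+\frac14\sigma$ is additive and vanishes for both quasi-orientations of the Hopf link. So equality persists, for every quasi-orientation.
\end{example}

\begin{remark}\label{rmk:BH}
Over $\F_2$, Theorem \ref{thm:Lspace} has a second proof, which follows the treatment of knots in \cite{BH}. Take $Z=B^4$ and $F$ connected in Section \ref{sec:lifting}. Then $b_1(W)=0$, the invariant structure $\s_W$ restricts to $\s_\omega$, and $c_1(\s_W)^2=0$. The involution acts as $-1$ on $H^2(W;\R)$. So a maximal positive subspace has nonzero Euler class in $H^*(B\Z_2;\F_2)$. The equivariant Fr{\o}yshov inequality of \cite{BH} then bounds $-\frac14\sigma(W)$ above by their invariant $d_{\Z_2,1}(\Sigma,\s_\omega)$, which equals $d(\Sigma,\s_\omega)$ under the L-space hypothesis. The mirror of $L$ gives the reverse inequality. This argument does not give Theorem \ref{thm:Lef} or Corollary \ref{cor:bound}.
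\end{remark}

\begin{thebibliography}{HMW24}

\bibitem[APS75]{APS}
M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
Spectral asymmetry and Riemannian geometry. I.
\emph{Math. Proc. Cambridge Philos. Soc.}, 77:43--69, 1975.

\bibitem[BH21]{BH}
D.~Baraglia and P.~Hekmati.
Equivariant Seiberg--Witten--Floer cohomology.
arXiv:2108.06855.

\bibitem[Che11]{Chen}
W.~Chen.
Seiberg--Witten invariants of 3-orbifolds and non-K\"ahler surfaces.
arXiv:1112.0717.

\bibitem[DO12]{DO}
A.~Donald and B.~Owens.
Concordance groups of links.
\emph{Algebr. Geom. Topol.}, 12(4):2069--2093, 2012.

\bibitem[Geb97]{Geba}
K.~G\c{e}ba.
Degree for gradient equivariant maps and equivariant Conley index.
In \emph{Topological nonlinear analysis, II}, pages 247--272. Birkh\"auser, 1997.

\bibitem[HLL20]{HLL}
K.~Hendricks, T.~Lidman, and R.~Lipshitz.
Rank inequalities for the Heegaard Floer homology of branched covers.
arXiv:2007.03023.

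\bibitem[HMW24]{HMW}
J.~Hanselman, M.~Marengon, and B.~Wong.
Correction terms of double branched covers and symmetries of immersed curves.
arXiv:2408.02857.

\bibitem[IT24]{IT}
N.~Iida and M.~Taniguchi.
Monopoles and transverse knots.
arXiv:2403.15763.

\bibitem[KPT25]{KPT}
S.~Kang, J.~Park, and M.~Taniguchi.
Equivariant lattice homology for Seifert homology 3-spheres.
arXiv:2510.12394.

\bibitem[KT76]{KT}
L.~H. Kauffman and L.~R. Taylor.
Signature of links.
\emph{Trans. Amer. Math. Soc.}, 216:351--365, 1976.

\bibitem[LM18a]{LM1}
T.~Lidman and C.~Manolescu.
The equivalence of two Seiberg--Witten Floer homologies.
\emph{Ast\'erisque}, 399, 2018.

\bibitem[LM18b]{LM2}
T.~Lidman and C.~Manolescu.
Floer homology and covering spaces.
\emph{Geom. Topol.}, 22(5):2817--2838, 2018.

\bibitem[LO15]{LO}
P.~Lisca and B.~Owens.
Signatures, Heegaard Floer correction terms and quasi-alternating links.
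\emph{Proc. Amer. Math. Soc.}, 143(2):907--914, 2015.

\bibitem[LRS18]{LRS1}
J.~Lin, D.~Ruberman, and N.~Saveliev.
On the Fr{\o}yshov invariant and monopole Lefschetz number.
arXiv:1802.07704.

\bibitem[LRS20]{LRS2}
J.~Lin, D.~Ruberman, and N.~Saveliev.
On the monopole Lefschetz number of finite order diffeomorphisms.
arXiv:2004.05497.

\bibitem[Man03]{Man}
C.~Manolescu.
Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$.
\emph{Geom. Topol.}, 7:889--932, 2003.

\bibitem[MO07]{MO}
C.~Manolescu and B.~Owens.
A concordance invariant from the Floer homology of double branched covers.
\emph{Int. Math. Res. Not. IMRN}, (20):Art. ID rnm077, 2007.

\bibitem[OS03]{OS}
P.~Ozsv\'ath and Z.~Szab\'o.
Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary.
\emph{Adv. Math.}, 173(2):179--261, 2003.

\bibitem[Sav00]{Saveliev}
N.~Saveliev.
A surgery formula for the $\overline\mu$-invariant.
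\emph{Topology Appl.}, 106(1):91--102, 2000.

\bibitem[Sti08]{Stipsicz}
A.~I. Stipsicz.
On the $\overline\mu$-invariant of rational surface singularities.
\emph{Proc. Amer. Math. Soc.}, 136(11):3815--3823, 2008.

\bibitem[Tur88]{Turaev}
V.~G. Turaev.
Classification of oriented Montesinos links via spin structures.
In \emph{Topology and geometry---Rohlin Seminar}, Lecture Notes in Math. 1346, pages 271--289. Springer, 1988.

\bibitem[Vir73]{Viro}
O.~Ya. Viro.
Branched coverings of manifolds with boundary, and invariants of links. I.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 37:1241--1258, 1973.

\end{thebibliography}

\end{document}
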